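\documentclass[11pt,fleqn,a4paper]{scrartcl}

\usepackage[a4paper,left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\conv}{conv}

\title{A Short Proof of Dahmen's Criterion for Analytic Mappings on LB-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Dahmen showed that a map on an ascending union of balls in a direct limit of normed spaces is complex analytic once it is analytic and bounded on each ball. We prove this with Cauchy's inequality along a polynomial curve whose exponents are the bounds of the map on the balls. This replaces both the multilinear estimates of the original proof and the Lipschitz estimates and telescoping sum of Gl\"ockner's later proof. The argument also covers Gl\"ockner's extension to locally convex steps.

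\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Many infinite-dimensional Lie groups are modelled on direct limits of normed spaces, and their group operations are most easily studied one step at a time. A nonlinear map can, however, be continuous on every step and discontinuous on the limit. For complex analytic maps, boundedness rules this out. That is the main theorem of Dahmen's paper \cite{Dahmen}, where it yields Lie group structures on groups of germs of diffeomorphisms and on unions of Banach Lie groups:

\begin{theoremA}[Dahmen's criterion]
Let $E_1\subseteq E_2\subseteq\cdots$ be complex normed spaces whose inclusion maps are linear of norm at most $1$, and suppose that their locally convex direct limit $E=\bigcup_n E_n$ is Hausdorff. Given $R>0$, put
\[
 U_n:=\{x\in E_n:\norm{x}_{E_n}<R\},\qquad U:=\bigcup_{n\in\N}U_n .
\]
Let $f\colon U\to F$ be a map into a complex locally convex space. If $f$ is complex analytic and bounded on $U_n\subseteq E_n$ for every $n$, then $f$ is complex analytic on the open set $U\subseteq E$.
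\end{theoremA}

The difficulty is the continuity of $f$. Dahmen bounds the operator norms of all multilinear Taylor coefficients, expands $f(x_1+\cdots+x_m)$ with $x_n\in E_n$, and sorts the terms by the highest step they involve. The simplest proof we know of in the literature is due to Gl\"ockner \cite[Theorems D and F]{Gloeckner}. He shows by a telescoping sum that a map which is Lipschitz on every step is continuous, and deduces the analytic case from this. Bounded analytic maps need not be Lipschitz, so that route has a second stage, in which the bounds are converted into Lipschitz estimates on smaller sets.

The proof in Section~\ref{sec_proof} goes directly from the bounds to continuity. Suppose for the moment that $F=\C$ and $f(0)=0$, and choose positive integers $d_n$ with $|f|\le d_n$ on $U_n$. We use these \emph{bounds as exponents} and show that, for $0<t<1$,
\[
 |f|\le\sum_{k=1}^\infty k\,t^k \quad\text{on the $0$-neighborhood}\quad \conv\bigcup_{n\in\N}t^{d_n}U_n .
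\]
A point of this set is the value at $t$ of a polynomial curve $\gamma(z)=\sum_n z^{d_n}v_n$. The $k$-th Taylor coefficient of $f\circ\gamma$ depends only on the terms with $d_n\le k$, and their sum stays in a ball on which $|f|\le k$. So that coefficient has modulus at most $k$. No multilinear norm, Lipschitz constant or telescoping sum occurs.

Making the component in $E_n$ small enough to offset the bound on $U_n$ is Dahmen's idea, and it underlies all three proofs. Replacing several variables by powers of one variable is an old device, associated with Kronecker. We have not seen it used with the bounds as exponents, and this is the contribution of the present note. The final passage from continuity to a power series is classical. It is quoted in \cite{Dahmen} from Bochnak and Siciak \cite[Theorem 6.2]{BS}; we write it out so that the proof rests on textbook facts alone.

The norms serve only to set up the argument. In Section~\ref{sec_convex} we therefore also obtain the general form of the criterion, which is \cite[Theorem F]{Gloeckner}:

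\begin{theoremB}[Gl\"ockner's extension]
Theorem~A remains true if $E_1\subseteq E_2\subseteq\cdots$ are complex locally convex spaces with continuous linear inclusion maps and Hausdorff direct limit, and $U_1\subseteq U_2\subseteq\cdots$ are arbitrary open convex sets $U_n\subseteq E_n$.
\end{theoremB}

Our method is specific to analytic maps and does not recover Gl\"ockner's continuity theorem for Lipschitz maps.

\section{Conventions and standard facts}\label{sec_prelim}

Vector spaces are complex. Locally convex spaces are Hausdorff and need not be complete. We write $\N=\{1,2,\ldots\}$ and $\D=\{z\in\C:|z|<1\}$.

\subsection*{Polynomials and analytic mappings}

Let $X$ and $F$ be locally convex spaces. A \emph{homogeneous polynomial} of degree $k$ is a map $p(x)=\beta(x,\ldots,x)$ with $\beta\colon X^k\to F$ symmetric and $k$-linear. The polarization formula expresses $\beta(x_1,\ldots,x_k)$ as a fixed linear combination of the values $p(\pm x_1\pm\cdots\pm x_k)$. Hence $p$ determines $\beta$. Moreover, if $p$ is continuous at the origin, then so is $\beta$, and both are continuous everywhere.

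\begin{definition}[Analytic mappings]\label{def_analytic}
A map $g\colon V\to F$ on an open set $V\subseteq X$ is \emph{(complex) analytic} if it is continuous and, for each $a\in V$, there are continuous homogeneous polynomials $p_k\colon X\to F$ of degree $k$ with $g(a+x)=\sum_{k=0}^\infty p_k(x)$ for all $x$ in some $0$-neighborhood.
\end{definition}

This is the notion used in \cite{Dahmen}. In finitely many variables it gives ordinary holomorphic functions:

\begin{lemma}[Finitely many variables]\label{lem_finite}
Let $g\colon V\to F$ be analytic, let $v_1,\ldots,v_m\in X$, and let $\lambda$ be a continuous linear functional on $F$. Then $h(w):=\lambda(g(w_1v_1+\cdots+w_mv_m))$ is holomorphic on the open subset of $\C^m$ where it is defined.
\end{lemma}

\begin{proof}
The expansion of $g$ at $\sum_n w_nv_n$ gives $h(w+ze_j)=\sum_k\lambda(p_k(v_j))z^k$ for small $z$. Thus $h$ is continuous and holomorphic in each variable. By Osgood's lemma \cite[Chapter I, Section A]{GR}, every such function is holomorphic, that is, locally the sum of an absolutely convergent power series.
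\end{proof}

We use \emph{Cauchy's inequality} in its scalar form: if $\sum_k c_kz^k$ converges and has modulus at most $M$ for $|z|<\rho$, then $|c_k|\le M\rho^{-k}$. Scalar estimates carry over to $F$ by the Hahn--Banach theorem, which gives
\begin{equation}\label{eq_HB}
 q(y)=\sup\{|\lambda(y)|:\lambda\colon F\to\C\text{ linear},\ |\lambda|\le q\}
\end{equation}
for every continuous seminorm $q$ on $F$ and every $y\in F$.

\subsection*{The direct limit topology}

In the locally convex direct limit $E=\bigcup_nE_n$, a convex set is a $0$-neighborhood exactly when it contains a $0$-neighborhood of each $E_n$. Discarding finitely many steps does not affect this condition.

\section{Analytic maps on unions of balls}\label{sec_proof}

\begin{proof}[Proof of Theorem~A]
Fix $a\in U$. After discarding finitely many steps, we have $a\in U_1$. Put
\[
 B_n:=\{x\in E_n:\norm{x}_{E_n}<R-\norm{a}_{E_1}\},\qquad g(x):=f(a+x)-f(a).
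\]
Since the norms decrease with $n$, we have $a+B_n\subseteq U_n$, and the following holds:
\begin{itemize}
 \item[$(*)$] The sets $B_n\subseteq E_n$ form an increasing sequence of open, absolutely convex $0$-neighborhoods, $g$ is analytic and bounded on each of them, and $g(0)=0$.
\end{itemize}
The convex set $B:=\bigcup_nB_n$ is a $0$-neighborhood in $E$ with $a+B\subseteq U$, so $a$ is an interior point of $U$. Using only $(*)$, we show that $g$ is continuous at $0$ and has there an expansion as in Definition~\ref{def_analytic}. As $a$ is arbitrary, this proves the theorem.

\medskip\noindent
\emph{Continuity.} Let $q$ be a continuous seminorm on $F$, and choose $d_n\in\N$ with $q\circ g\le d_n$ on $B_n$. For $0<t<1$, the set $W_t:=\conv\bigcup_n t^{d_n}B_n\subseteq B$ is an absolutely convex $0$-neighborhood in $E$. It suffices to prove
\begin{equation}\label{eq_main}
 q(g(x))\le\sum_{k=1}^\infty k\,t^k=\frac{t}{(1-t)^2}\qquad\text{for all }x\in W_t ,
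\end{equation}
because the right-hand side tends to $0$ with $t$.

Write $x=\sum_{n=1}^m t^{d_n}s_nb_n$ with $b_n\in B_n$, $s_n\ge0$ and $\sum_n s_n=1$. Let $\lambda$ be a linear functional with $|\lambda|\le q$. For $w\in\D^m$ the point $\sum_n w_ns_nb_n$ lies in $B_m$, so $h(w):=\lambda(g(\sum_n w_ns_nb_n))$ is holomorphic on $\D^m$ by Lemma~\ref{lem_finite}. Expand
\[
 h(z^{d_1},\ldots,z^{d_m})=\sum_{k=0}^\infty c_kz^k\qquad(z\in\D).
\]
Fix $k$. A monomial in the Taylor series of $h$ that contains a variable $w_n$ with $d_n>k$ becomes a term of degree greater than $k$ in $z$. Setting these variables to zero therefore leaves $c_k$ unchanged: it is also the $k$-th Taylor coefficient of
\[
 z\longmapsto\lambda\Bigl(g\Bigl(\sum_{n\le m,\ d_n\le k}z^{d_n}s_nb_n\Bigr)\Bigr)\qquad(z\in\D).
\]
This function has modulus at most $k$. Indeed, it vanishes if the sum is empty. Otherwise the sum lies in $B_N$, where $N$ is the largest index that occurs, and there $q\circ g\le d_N\le k$. Cauchy's inequality gives $|c_k|\le k$. Taking $z=t$ we get $|\lambda(g(x))|\le\sum_k k\,t^k$, and \eqref{eq_main} follows from \eqref{eq_HB}.

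\medskip\noindent
\emph{The expansion.} Let $\sum_kp_{k,n}$ be the expansion of $g|_{B_n}$ at $0$. For $x\in E_n$ and any continuous linear functional $\lambda$, the number $\lambda(p_{k,n}(x))$ is the $k$-th Taylor coefficient of $\varphi(z):=\lambda(g(zx))$. Hence $p_{k,n+1}$ extends $p_{k,n}$. The same then holds for the associated symmetric $k$-linear maps, so the $p_{k,n}$ are the restrictions of one homogeneous polynomial $p_k\colon E\to F$.

Keep $q$, $d_n$ and $W_t$ as above, and let $|\lambda|\le q$. If $x\in W_t$, then $\varphi$ is holomorphic on $\D$ and bounded by $t/(1-t)^2$, by \eqref{eq_main}. Cauchy's inequality and \eqref{eq_HB} give $q(p_k(x))\le t/(1-t)^2$. So $p_k$ is continuous at $0$, and hence everywhere.

If $x\in B$, choose $n$ and $\rho>1$ with $\rho x\in B_n$. Then $\varphi$ is holomorphic and bounded by $d_n$ for $|z|<\rho$. Evaluating its Taylor series at $z=1$, we obtain in the same way
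\[
 q\Bigl(g(x)-\sum_{k\le l}p_k(x)\Bigr)\le d_n\sum_{k>l}\rho^{-k}\longrightarrow0\qquad(l\to\infty).
\]
Thus $g=\sum_kp_k$ on the $0$-neighborhood $B$.
\end{proof}

\section{Analytic maps on unions of convex sets}\label{sec_convex}

\begin{proof}[Proof of Theorem~B]
As before, fix $a\in U$, assume $a\in U_1$, and put $g(x):=f(a+x)-f(a)$. The sets
\[
 B_n:=\{x\in E_n: a+zx\in U_n\text{ for all }z\in\C\text{ with }|z|\le1\}
\]
contain $0$, are absolutely convex, increase with $n$ and satisfy $a+B_n\subseteq U_n$. Each $B_n$ is open in $E_n$ because the closed unit disc is compact. So $(*)$ holds, and the rest of the proof in Section~\ref{sec_proof} applies unchanged.
\end{proof}

\end{document}
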